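\documentclass{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\mc}{\mathcal}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\NNZ}{\NN_0}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mc{O}}
\newcommand{\QMA}{\mathrm{QMA}_1}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vdeg}{vd}
\DeclareMathOperator{\ldeg}{ld}
\DeclareMathOperator{\nonmer}{nM}
\DeclareMathOperator{\nsat}{\#sat}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
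\newtheorem{thm}[defi]{Theorem}
\newtheorem{corol}[defi]{Corollary}

\begin{document}

\title{On variables with few occurrences in\\ non-boolean and quantum clause-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kullmann and Zhao proved that a lean boolean clause-set of surplus $k$ has a variable with at most $\nonmer(k) \le k+1+\log_2 k$ occurrences, and asked what happens for variables with more than two values, where their method breaks down. We solve this problem. A lean clause-set of surplus $k$ over arbitrary finite domains $D_v$ has a variable $v$ which occurs at most $k + \abs{D_v} - 1 + \floor{\sqrt{k-1}}$ times, and at most $k$ times with each value. The first bound is best possible for every $k$. For domains of size at most $r$ the square root can be replaced by an explicit function $Q_r(k) \le (r-1)\log_r k$, which for $r=2$ gives exactly $\nonmer(k)$. The bound on the number of occurrences also holds for lean instances of quantum SAT, and it yields a purely combinatorial condition for the existence of entangled solutions. The proof shows that an unsatisfiable clause-set whose surplus and deficiency both equal $k$ gives rise to a syzygy of a product of projective spaces, of order less than $k$, whose degree records the numbers of occurrences. We also show where the quantum theory departs from the classical one: minimal unsatisfiability alone implies no degree bound, and a single clause beyond a matching makes satisfiability $\QMA$-hard.
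\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this article is the fact that unsatisfiability with few clauses forces some variable to occur rarely. For a boolean clause-set $F$, ``few'' is measured by the \emph{deficiency} $\delta(F)$, the number of clauses minus the number of variables. A minimally unsatisfiable $F$ has $\delta(F) \ge 1$ (Tarsi's lemma, \cite{AhLi86}), and the known classifications for small deficiency begin by splitting on a variable of small \emph{degree} $\vdeg_F(v)$, the number of clauses containing $v$. A variable of degree at most $2\delta(F)$ exists by \cite{Ku00}. Kullmann and Zhao \cite{KZ10} improved this to $\nonmer(\delta(F))$, where $\nonmer$ enumerates the natural numbers $2,4,5,6,8,\dots$ not of the form $2^n-1$. Their theorem covers all \emph{lean} clause-sets, those without non-trivial autarkies, and the deficiency may be replaced by the \emph{surplus} $\sigma(F) \le \delta(F)$.

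Many problems, among them colouring problems and coverings of the integers by residue classes, naturally have variables $v$ with larger domains $D_v$. Deficiency and surplus extend to this setting when $v$ is counted with weight $\abs{D_v}-1$ (\cite{Ku11}). The proof of the degree bound does not extend. It rests on saturation, which makes minimal unsatisfiability stable under splitting, and this works only for two values. The generalisation is the second of the open problems in \cite[Section 6]{KZ10}; see also \cite[Subsection 2.7.1]{Ku11}. Our main result (Theorem \ref{thm:main}) is that every lean $F$ of surplus $k$, with domains of size at most $r$, has a variable $v$ with
\begin{displaymath}
  \vdeg_F(v) \le k + \abs{D_v} - 1 + Q_r(k), \qquad Q_r(k) \le \min\big(\sqrt{k-1},\, (r-1)\log_r k\big),
\end{displaymath}
such that each literal of $v$ occurs at most $k$ times. The function $Q_r$ is given in Definition \ref{def:PQ}. For $r=2$ the right-hand side is $\nonmer(k)$. For unrestricted domains the correct error term is $\floor{\sqrt{k-1}}$, for every $k$. So the logarithm of the boolean theorem is an effect of bounded domain size.

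The proof does not split on variables, and the bound on $\vdeg_F(v)$ remains true when a clause forbids an arbitrary vector, possibly entangled, instead of a partial assignment. This is the quantum satisfiability problem of Bravyi \cite{Br11}. Consider $n+k$ such clauses on $n$ qubits, where every non-empty set $W$ of qubits meets at least $\abs{W}+k$ clauses, and every qubit meets at least $d$ clauses. We obtain that the space of solutions has dimension at least
\begin{displaymath}
  2^{d-k} - d
\end{displaymath}
(Corollary \ref{cor:count}). For example, $k=1$ and $d=3$ guarantee a solution. For $k \ge 1$ and generic clauses there is no product solution, so the solutions obtained are entangled.

The method is as follows. Clauses are multilinear forms on a product $X$ of projective spaces, one for each variable. If $F$ is unsatisfiable and $\sigma(F) = \delta(F) = k$, then the top cohomology class of $X$ yields a non-zero element of the $(k-1)$-st Koszul homology of these forms, whose degree in the variable $v$ is $\vdeg_F(v) - \abs{D_v}$. This element can be transferred to the Koszul homology of the set of all full clauses, that is, to the syzygies of the Segre embedding of $X$. There, a small order is incompatible with a large degree in all variables.

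\paragraph{Related work}

The long version \cite{KZ14} of \cite{KZ10} shows that $\nonmer(k)$ is attained by lean boolean clause-sets for every $k$. For non-boolean variables the case $\delta(F)=1$ is settled in \cite{Ku11}, where also the bound $\max_v \abs{D_v} \cdot \delta(F)$ is approached under a stability assumption (see the account in \cite[Subsection 4.1]{KZ10}). We know of no earlier bound on the minimum variable degree for all minimally unsatisfiable non-boolean clause-sets of a given deficiency $k \ge 2$.

Quantum clauses which can be matched to distinct qubits have a common product solution, and generically this condition is necessary for a product solution (\cite{LLMSS10}). Aldi, Gharibian and Rudolph \cite{AGR24} extend this to larger domains, treating clauses as multihomogeneous equations, as we do. With one additional clause the existence of a product solution is NP-hard (\cite{Go19,AGR24}). The quantum local lemma \cite{AKS12} also guarantees solutions which may be entangled, but it needs an upper bound on the degrees, whereas we use a lower bound.

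On the algebraic side we build on the vanishing theorem of Oeding, Raicu and Sam \cite{ORS19} for syzygies of Segre embeddings. The numbers $P_r(q)$ of Section \ref{sec:numbers} and their recursion are theirs. Lemma \ref{lem:vanish} adapts their proof to unequal degrees and to torus weights. The spectral sequence in Lemma \ref{lem:class} is familiar from the theory of resultants \cite{GKZ94}, and for $k=1$ the class obtained corresponds to the toric residue of \cite{Cox96}. What is new is the passage from the surplus of an unsatisfiable clause-set to syzygies, and its consequences. In particular it explains why the same numbers $2^{q+1}-q-2$ appear as the jump positions of $\nonmer$ in \cite{KZ10} and in the Betti tables of $(\PP^1)^n$ in \cite{ORS19}.

\paragraph{Overview}

Section \ref{sec:prelim} introduces classical and quantum clause-sets and states the algebraic facts used. Section \ref{sec:numbers} treats the functions $P_r$ and $Q_r$. The main result is stated in Section \ref{sec:main}. It is proved in Subsection \ref{sec:special} when surplus and deficiency coincide, and in Subsection \ref{sec:general} in general. Subsection \ref{sec:appl} has the applications to counting solutions and to covering systems. Section \ref{sec:limits} shows how sharp the bound is, and which parts of the classical theory fail for quantum clauses. Section \ref{sec:open} lists open problems.

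\section{Preliminaries}
\label{sec:prelim}

For classical clause-sets the terminology is that of \cite{Ku11,KZ10}. We write $\NN = \set{1,2,\dots}$ and $\NNZ = \NN \cup \set{0}$. Vector spaces are over $\CC$.

\subsection{Clause-sets}
\label{sec:cls}

Each variable $v$ has a finite domain $D_v$ with at least two elements. Put $a_v := \abs{D_v}-1$, and $a(V) := \sum_{v \in V} a_v$ for a finite set $V$ of variables. A \textbf{literal} $(v,\ve)$, where $\ve \in D_v$, is the condition $v \ne \ve$. A \textbf{clause} $C$ is a finite set of literals with distinct variables, read as a disjunction, and $\var(C)$ is the set of these variables. A \textbf{clause-set} $F$ is a finite family of clauses. Repetitions are allowed and are respected in all counts, so these are the multi-clause-sets of \cite{KZ10}. We call such clause-sets \textbf{classical}.

Let $\var(F)$ be the union of the sets $\var(C)$, and let $c(F)$ be the number of clauses. The \textbf{deficiency} is $\delta(F) := c(F) - a(\var(F))$. The \textbf{variable-degree} $\vdeg_F(v)$ counts the clauses $C$ with $v \in \var(C)$, and the \textbf{literal-degree} $\ldeg_F(v,\ve)$ counts the clauses containing $(v,\ve)$. By $A(V)$ we denote the clause-set of all $\prod_{v \in V}\abs{D_v}$ clauses $C$ with $\var(C) = V$. A clause-set is \textbf{minimally unsatisfiable} if it is unsatisfiable while all its proper sub-families are satisfiable.

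\subsection{Quantum clause-sets}
\label{sec:qcls}

Let $U_v$ be the vector space with basis $x_{v,\ve}$, $\ve \in D_v$. For a finite set $V$ of variables let $R = R(V)$ be the polynomial ring in all $x_{v,\ve}$ with $v \in V$, and let $L = L(V) := \bigotimes_{v \in V} U_v \sse R$ be the space of multilinear forms. A \textbf{quantum clause} $C$ consists of a finite set $\var(C)$ of variables and a form $f_C \in L(\var(C))$; the zero form is allowed. A \textbf{quantum clause-set} is a finite family of quantum clauses. The quantities $\var(F)$, $c(F)$, $\delta(F)$ and $\vdeg_F(v)$ are defined as before. A variable with two values is here called a \textbf{qubit}.

A \textbf{state} on $V \supseteq \var(F)$ is a non-zero linear functional $\psi$ on $L(V)$. It \textbf{satisfies} $C$ if it vanishes on $f_C \cdot L(V \sm \var(C))$, and it is a \textbf{solution} of $F$ if it satisfies all clauses. For $f_C \ne 0$ this is the usual condition that $\psi$ is annihilated by a rank-one projector acting on $\var(C)$; a projector of higher rank counts as several clauses. Let $V = \var(F)$, and let $I_F \sse R$ be the ideal generated by the forms $f_C$. The solutions, together with zero, form a space of dimension
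\begin{displaymath}
  \nsat(F) := \dim L/(L \cap I_F).
\end{displaymath}
Thus $F$ is unsatisfiable iff $L \sse I_F$.

Let $\PP(U_v)$ be the projective space of dimension $a_v$ with homogeneous coordinates $x_{v,\ve}$. A \textbf{product state} is a tensor product of functionals on the spaces $U_v$. Up to scaling it is a point of $X := \prod_{v \in V}\PP(U_v)$, and it satisfies $C$ iff $f_C$ vanishes at that point.

We identify a classical clause $C$ with the quantum clause given by the monomial $f_C := \prod_{(v,\ve) \in C} x_{v,\ve}$. The monomials of $L$ correspond to the total assignments, and such a monomial lies in $I_F$ iff the assignment falsifies a clause. So for classical $F$ the number $\nsat(F)$ counts the satisfying assignments, and the two meanings of satisfiability agree.

\subsection{Autarkies and the surplus}
\label{sec:aut}

Let $F$ be a quantum clause-set and $\es \ne W \sse \var(F)$. A clause \textbf{touches} $W$ if it has a variable in $W$. Let $\delta_F(W)$ be the number of clauses touching $W$, minus $a(W)$. The \textbf{surplus} $\sigma(F)$ is the minimum of $\delta_F(W)$ over all such $W$, and $W$ is \textbf{tight} if it attains this minimum. We have $\sigma(F) \le \delta(F)$ and $\sigma(F) \le \delta_F(\set{v}) = \vdeg_F(v) - a_v$ for all $v \in \var(F)$.

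For a product state $\chi$ on $\var(F) \sm W$, the \textbf{restriction} $F[W;\chi]$ is obtained by keeping the clauses which touch $W$, and evaluating their variables outside of $W$ at $\chi$. The clause $C$ then has the variable set $\var(C) \cap W$, even if its form has become zero. We call $W$ \textbf{autark} if $F[W;\chi]$ is satisfiable for every $\chi$. In that case every product solution of the clauses not touching $W$ extends to a solution of $F$. The clause-set $F$ is \textbf{lean} if it has no autark set.

For classical $F$ this is the established notion. Let $F[W]$ arise from the clauses touching $W$ by deleting the literals with variables outside of $W$. The forms of $F[W;\chi]$ are scalar multiples of those of $F[W]$, and the scalars are non-zero if $\chi$ has no zero coordinate. So $W$ is autark iff $F[W]$ is satisfiable, that is, iff some assignment to $W$ satisfies all clauses it touches. Such an assignment is an \textbf{autarky}, and deleting the touched clauses preserves satisfiability and unsatisfiability. Hence minimally unsatisfiable classical clause-sets are lean.

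\subsection{Koszul homology}
\label{sec:koszul}

The ring $R(V)$ has two gradings. The \textbf{weight} of a monomial is its exponent vector $w = (w_{v,\ve})$. Its \textbf{degree} is $\abs{w} \in \ZZ^V$, where $\abs{w}_v := \sum_{\ve} w_{v,\ve}$. We write $R_b$ for the part of degree $b$, and $\one$ for the all-one vector, so that $L = R_{\one}$. For a sub-family $T$ of $F$ put $\deg T := (\vdeg_T(v))_{v \in V}$.

The \textbf{Koszul complex} $K(F)$ is the exterior algebra over $R$ on generators $e_C$, $C \in F$, with the differential given by $e_C \mapsto f_C$. It has a basis $(e_T)_{T \sse F}$, where $e_T$ has homological index $\abs{T}$ and degree $\deg T$. We write $H_p(F)_b$ for the part of degree $b$ of its $p$-th homology. For classical $F$ we give $e_C$ the weight of $f_C$, and then also the part $H_p(F)_w$ of weight $w$ is defined. In particular
\begin{displaymath}
  K(A(V))_{p,b} = {\textstyle\bigwedge^p} L \ot R_{b - p\one},
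\end{displaymath}
and $H_p(A(V))_{(p+q)\one}$ is the syzygy space $K_{p,q}$ of the Segre embedding of $X$.

We use three standard facts. All of them are compatible with rescaling the coordinates $x_{v,\ve}$, and thus with weights.
\begin{enumerate}
\item[(F1)] (\cite[Theorem III.5.1]{Ha77} and the K\"unneth formula.) On a projective space of dimension $a \ge 1$, the line bundle $\OO(e)$ has only $H^0$ if $e \ge 0$, no cohomology if $-a \le e \le -1$, and only $H^a$ if $e \le -a-1$. The space $H^a(\OO(-a-1))$ is spanned by the inverse of the product of all coordinates. The cohomology of $\OO(b)$ on $X$ is the tensor product of the cohomologies on the factors, and $H^0(X,\OO(b)) = R_b$.
\item[(F2)] (Hypercohomology; see \cite[Section 5.7]{We94}.) For a bounded complex $\mc{G}$ of coherent sheaves, with differentials $\mc{G}_t \ra \mc{G}_{t-1}$, there is a spectral sequence with $E^1_{t,j} = H^j(\mc{G}_t)$ converging to the hypercohomology $\HH_{t-j}(\mc{G})$. The differentials on page $\rho$ go from $(t,j)$ to $(t-\rho,\, j-\rho+1)$, so they lower $t-j$ by one. If $\mc{G}$ is exact, then its hypercohomology is zero.
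\item[(F3)] (The theorems of Cauchy and Bott; \cite[Corollaries 2.3.3 and 4.1.9]{We03}.) Let $\dim U = a+1$, and let $M$ be the kernel of $U \ot \OO \ra \OO(1)$ on $\PP(U)$. For a vector space $Y$ we have $\bigwedge^i(Y \ot M) = \bigoplus_{\lambda} S_{\lambda^\dagger}Y \ot S_\lambda M$. Here $\lambda$ runs through the partitions of $i$ with at most $a$ parts, $\lambda^\dagger$ is the transpose, and $S$ denotes Schur functors. For $0 \le j \le a$ the space $H^j(S_\lambda M \ot \OO(e))$ is zero unless
  \begin{displaymath}
    \mu := (\lambda_1-1,\dots,\lambda_j-1,\; e+j,\; \lambda_{j+1},\dots,\lambda_a)
  \end{displaymath}
  is non-increasing. In that case it is $S_\mu U$, whose weights have all entries at most $\mu_1$.
\end{enumerate}

\section{Non-Mersenne numbers for larger domains}
\label{sec:numbers}

In this section $r \ge 2$ is fixed and $a := r-1$. The number $P_r(q)$ will tell how large the surplus has to be before all variables can exceed the trivial bound $\vdeg_F(v) - a_v \ge \sigma(F)$ by $q$. The formula and Lemma \ref{lem:rec} are from \cite[Section 3]{ORS19}, where $P_r(q)+q$ is used; the short proofs are included for completeness.

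\begin{defi}\label{def:PQ}
  For $q \in \NNZ$ write $q = ta+s$ with $t \in \NNZ$ and $0 \le s < a$, and let
  \begin{displaymath}
    P_r(q) := r^t(s^2+s+r) - r - q.
  \end{displaymath}
  For $k \in \NN$ let $Q_r(k)$ be the largest $q \in \NNZ$ with $P_r(q) < k$.
\end{defi}

\noindent Remarks:
\begin{enumerate}
\item The formula is also valid for $s=a$, since $a^2+a+r = r^2$. In particular $P_r(q) = q^2$ for $0 \le q \le a$.
\item The values $P_2(q) = 2^{q+1}-q-2$ for $q \ge 1$ are $1,4,11,26,\dots$. By \cite[Section 3]{KZ10} these are exactly the positions after which $\nonmer$ increases by two instead of one. As $\nonmer(1)=2$, we get $\nonmer(k) = k+1+Q_2(k)$.
\item The sequence $P_3(0), P_3(1), \dots$ begins with $0,1,4,9,20,37,72$.
\end{enumerate}

\begin{lem}\label{lem:growth}
  $P_r$ is strictly increasing, with $P_r(q) \ge q^2$ and $P_r(q)+1 \ge r^{q/a}$.
\end{lem}
\begin{proof}
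  Write $q = ta+s$ as in the definition. Using $r^t \ge 1+ta$ we get
  \begin{displaymath}
    P_r(q+1) - P_r(q) = 2r^t(s+1) - 1 \ge 2q+1,
  \end{displaymath}
  which with $P_r(0)=0$ gives the first two assertions. Furthermore
  \begin{displaymath}
    P_r(q)+1 = r^t(s+1) + \big(r^t(s^2+a) - (t+1)a - s\big) \ge r^t(s+1),
  \end{displaymath}
  and $s+1 \ge (1+a)^{s/a}$ by Bernoulli's inequality.
\end{proof}

\begin{corol}\label{cor:Qbound}
  $Q_r$ is well-defined and non-decreasing, and for $k \in \NN$ we have $Q_r(k) \le \floor{\sqrt{k-1}}$ and $Q_r(k) \le (r-1)\log_r k$. The first inequality is an equality if $r > \sqrt{k-1}$.
\end{corol}

The next inequality is the one needed for the induction in Lemma \ref{lem:vanish}.

\begin{lem}\label{lem:rec}
  For $1 \le j \le \min(a,q)$ we have $P_r(q) \le (j+1)P_r(q-j) + jq$.
\end{lem}
\begin{proof}
  Put $G(q) := P_r(q)+q+r$ and $g(s) := s^2+s+r$. The assertion is equivalent to
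  \begin{displaymath}
    (j+1)G(q-j) - G(q) \ge j(a-j).
  \end{displaymath}
  Write $q-j = ta+s$ with $0 \le s < a$, so that $G(q-j) = r^t g(s)$. If $s+j \le a$, then $G(q) = r^t g(s+j)$, and
  \begin{displaymath}
    (j+1)g(s) - g(s+j) = j(s^2-s+a-j) \ge j(a-j).
  \end{displaymath}
  Otherwise put $u := a-j$ and $s' := s-u \ge 1$. Now $G(q) = r^{t+1}g(s')$, and
  \begin{displaymath}
    (j+1)g(s) - r g(s') = u\big(r(s+s') - s(s+1)\big) \ge u r s' \ge j(a-j).
  \end{displaymath}
  In both cases the assertion follows by multiplying the left-hand side by $r^t \ge 1$.
\end{proof}

\section{The degree bound for lean clause-sets}
\label{sec:main}

We now state the main result and two direct consequences; the proofs follow in Subsections \ref{sec:special} and \ref{sec:general}. Throughout this section all clause-sets have at least one variable, and $r$ is an upper bound on the sizes of their domains.

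\begin{thm}\label{thm:main}
  Let $F$ be a lean quantum clause-set, and $k := \sigma(F)$. Then $k \ge 1$, and there is $v \in \var(F)$ with
  \begin{equation}\label{eq:vd}
    \vdeg_F(v) \le k + a_v + Q_r(k).
  \end{equation}
  If $F$ is classical, then $v$ can be chosen so that in addition
  \begin{equation}\label{eq:ld}
    \ldeg_F(v,\ve) \le k \quad \text{for all } \ve \in D_v.
  \end{equation}
\end{thm}

For classical $F$ and $r=2$ this is the main theorem of \cite{KZ10}. With $\sigma(F) \le \delta(F)$ and Corollary \ref{cor:Qbound} we get:

\begin{corol}\label{cor:mu}
  A minimally unsatisfiable classical clause-set of deficiency $k$ has a variable $v$ all of whose literals occur at most $k$ times, and which fulfils
  \begin{displaymath}
    \vdeg_F(v) \le k + \abs{D_v} - 1 + \min\big(\sqrt{k-1},\, (r-1)\log_r k\big).
  \end{displaymath}
\end{corol}

If the bound fails, then we can say where an autarky is located.

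\begin{corol}\label{cor:aut}
  Let $W$ be a tight set of a quantum clause-set $F$, and $k := \sigma(F)$. If $k \le 0$, or if no $v \in W$ fulfils \eqref{eq:vd}, then $W$ is autark. For classical $F$ it suffices that no $v \in W$ fulfils both \eqref{eq:vd} and \eqref{eq:ld}.
\end{corol}

A tight set can be found in polynomial time, since minimising $\delta_F(W)$ over the sets $W$ containing a given variable is a minimum cut problem. So by repeatedly deleting the clauses touching a tight set, a classical clause-set can be reduced in polynomial time to a satisfiability-equivalent sub-family which has no variables or fulfils the conclusion of Theorem \ref{thm:main}. For boolean variables this reduction is in \cite{KZ14}.

\subsection{The special case where surplus and deficiency coincide}
\label{sec:special}

Three lemmas are needed. The first one turns the surplus into a homological index and the numbers of occurrences into a degree.

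\begin{lem}\label{lem:class}
  Let $F$ be a quantum clause-set without product solution and with $\sigma(F) = \delta(F) = k$. Then $k \ge 1$, and
  \begin{displaymath}
    H_{k-1}(F)_b \ne 0 \quad \text{for } b_v := \vdeg_F(v) - \abs{D_v}.
  \end{displaymath}
  If $F$ is classical, then $H_{k-1}(F)_w \ne 0$ for $w_{v,\ve} := \ldeg_F(v,\ve) - 1$.
\end{lem}
\begin{proof}
  Let $V := \var(F)$. On $X$ consider the Koszul complex of sheaves
  \begin{displaymath}
    \mc{G}_t := \bigoplus_{T \sse F,\ \abs{T}=t} \OO(b - \deg T) \cdot e_T.
  \end{displaymath}
  It is exact, because near each point of $X$ one of the forms $f_C$ is a unit. So the spectral sequence of (F2) converges to zero. Its row $j=0$ is the part of degree $b$ of $K(F)$, whence $E^2_{t,0} = H_t(F)_b$.

  We locate the other rows. The summand for $T$ has on the factor $\PP(U_v)$ the degree $\vdeg_{F \sm T}(v) - a_v - 1$. This is at least $-a_v-1$, with equality iff $v$ belongs to $W_T := V \sm \var(F \sm T)$. By (F1) the summand can have cohomology only for $j = a(W_T)$. If $j>0$, then $W_T \ne \es$, and $T$ contains all clauses touching $W_T$. Hence $\abs{T} - j \ge \delta_F(W_T) \ge k$. We have shown
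  \begin{equation}\label{eq:gap}
    E^1_{t,j} = 0 \quad \text{whenever } j > 0 \text{ and } t-j < k.
  \end{equation}

  For $T=F$ we have $W_T = V$, so the entry at $(c(F), a(V))$ is one-dimensional. At this position $t-j = \delta(F) = k$. No non-zero differential ends there, since $\mc{G}_t = 0$ for $t > c(F)$. As the limit is zero, a non-zero differential must start there. Its target has $t-j = k-1$, and so by \eqref{eq:gap} the target is at $(k-1,0)$. This differential is on page $a(V)+1 \ge 2$. Thus a subquotient of $H_{k-1}(F)_b$ is non-zero, and in particular $k \ge 1$.

  If $F$ is classical, then all differentials preserve weights. The one-dimensional entry is spanned by $e_F \cdot \prod_{v,\ve} x_{v,\ve}^{-1}$, which has weight $w$.
\end{proof}

The second lemma replaces $F$ by the clause-set $A(V)$, which depends only on the variables. Here it is essential that $F$ has no solution at all, not merely no product solution.

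\begin{lem}\label{lem:transfer}
  Let $F$ be an unsatisfiable quantum clause-set, and $V := \var(F)$. If $H_p(F)_b \ne 0$, then there is $T \sse F$ with
  \begin{displaymath}
    H_{p-\abs{T}}(A(V))_{b - \deg T} \ne 0.
  \end{displaymath}
  For classical $F$ the same holds with weights in place of degrees, subtracting the weight of $e_T$.
\end{lem}
\begin{proof}
  Let $F^+$ be the disjoint union of the families $F$ and $A(V)$. Since $L \sse I_F$, for each $B \in A(V)$ we have $f_B = \sum_{C \in F} h_{B,C} f_C$ with $h_{B,C} \in L(V \sm \var(C))$. In the classical case a single summand with a monomial $h_{B,C}$ suffices. Replace the generators $e_B$ of $K(F^+)$ by the cycles $e_B - \sum_C h_{B,C}\, e_C$. This change of basis preserves degrees, and in the classical case also weights. It identifies $K(F^+)$ with the tensor product of $K(F)$ and an exterior algebra with zero differential. So $H_p(F)_b$ is a direct summand of $H_p(F^+)_b$, and the latter is non-zero.

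  Now return to the original basis, and filter $K(F^+)$ by the subcomplexes spanned by the basis elements with at most $i$ factors $e_C$, $C \in F$. The $i$-th quotient is the direct sum of the complexes $e_T \wedge K(A(V))$ over the $T \sse F$ with $\abs{T}=i$. By the long exact homology sequences, one of these complexes has non-zero homology at index $p$ in degree $b$. The same argument applies to weights.
\end{proof}

The third lemma is the vanishing statement. The case where all variables have degree exactly $p+q$ is covered by \cite[Section 3]{ORS19}. Condition (A) is added in order to obtain \eqref{eq:vd} and \eqref{eq:ld} for the same variable.

\begin{lem}\label{lem:vanish}
  Let $V$ be a finite, possibly empty, set of variables with domains of size at most $r$, and let $p,q \in \NNZ$ with $p < P_r(q)$. Let $w$ be a weight such that each $v \in V$ fulfils at least one of the following conditions:
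  \begin{enumerate}
  \item[(A)] $w_{v,\ve} > p$ for some $\ve \in D_v$;
  \item[(B)] $\abs{w}_v \ge p+q$.
  \end{enumerate}
  Then $H_p(A(V))_w = 0$.
\end{lem}
\begin{proof}
  We use induction on $\abs{V}$. For $V = \es$ the only form is $1$, and the complex $\CC \ra \CC$ is exact. Let $V \ne \es$, and assume $H_p(A(V))_w \ne 0$. Then $w$ has no negative entry. Also $q \ge 1$, because $P_r(0)=0$. So $b := \abs{w}$ has all entries at least $p+1$.

  Choose a variable $v$ fulfilling (A) if there is one, and otherwise any $v \in V$. Let $U := U_v$ and $V' := V \sm \set{v}$. Write $R'$, $L'$ for $R(V')$, $L(V')$, and $b'$ for the restriction of $b$ to $V'$. Thus $L = L' \ot U$.

  \emph{Step 1: passing to sheaves.} On $\PP(U)$ consider the complex
  \begin{displaymath}
    \mc{G}_t := {\textstyle\bigwedge^t}(L' \ot U) \ot R'_{b'-t\one} \ot \OO(b_v - t).
  \end{displaymath}
  Its differential is contraction with the map $L' \ot U \ot \OO \ra L' \ot \OO(1)$, followed by multiplication in $R'$. The global sections form the part of degree $b$ of $K(A(V))$. By (F1), higher cohomology $H^j(\mc{G}_t)$ occurs only for $j = a_v$ and $t \ge b_v + a_v + 1$, and there $t-j \ge p+2$. So (F2) gives $\HH_p(\mc{G}) = H_p(A(V))_b$.

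  \emph{Step 2: removing $v$.} Let $M$ be as in (F3). Filter $\bigwedge^t(L' \ot U) \ot \OO$ by the images of $\bigwedge^i(L' \ot M) \ot \bigwedge^{t-i}(L' \ot U)$. The map used in the contraction vanishes on $L' \ot M$, so this yields a filtration of $\mc{G}$ by subcomplexes. The $i$-th quotient has at index $t$ the term
  \begin{displaymath}
    \mc{E}_i \ot {\textstyle\bigwedge^{t-i}} L' \ot R'_{b'-t\one}, \qquad \text{where } \mc{E}_i := {\textstyle\bigwedge^i}(L' \ot M) \ot \OO(b_v-i).
  \end{displaymath}
  Up to sign, this quotient is the tensor product of the sheaf $\mc{E}_i$ with the part of degree $b'-i\one$ of $K(A(V'))$, shifted by $i$. Its hypercohomology at index $p$ is therefore
  \begin{displaymath}
    \bigoplus_{j \ge 0} H^j(\mc{E}_i) \ot H_{p-i+j}(A(V'))_{b'-i\one}.
  \end{displaymath}
  For some $i$ this space must contain the weight $w$. Hence there are $i,j \in \NNZ$ with $p' := p-i+j \ge 0$, and a decomposition $w = u + w'$, such that $u$ is a weight of $H^j(\mc{E}_i)$, the weight $w'$ is supported on $V'$, and
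  \begin{equation}\label{eq:smaller}
    H_{p'}(A(V'))_{w'} \ne 0.
  \end{equation}
  By (F3) the restriction of $u$ to $V'$ is a weight of $(L')^{\ot i}$. So for $z \in V'$ and $\ve \in D_z$ we have
  \begin{equation}\label{eq:loss}
    w'_{z,\ve} \ge w_{z,\ve} - i, \qquad \abs{w'}_z = \abs{w}_z - i.
  \end{equation}

  \emph{Step 3: the case $j=0$.} Here $p' = p-i < P_r(q)$. By \eqref{eq:loss}, conditions (A) and (B) for $(w,p,q)$ imply the same conditions for $(w',p',q)$. So \eqref{eq:smaller} contradicts the induction hypothesis.

  \emph{Step 4: the case $j \ge 1$.} We have $j \le a_v \le r-1$. Put $h := b_v - p \ge 1$. Apply (F3) with $e = b_v - i$, so that $e+j = h+p'$. There is a partition $\lambda$ of $i$ such that the associated $\mu$ is non-increasing and $(w_{v,\ve})_{\ve}$ is a weight of $S_\mu U$. From $\mu_j \ge \mu_{j+1}$ we get $\lambda_j \ge h+p'+1$. Hence $i \ge j(h+p'+1)$, and
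  \begin{equation}\label{eq:step}
    p = p' + i - j \ge (j+1)p' + jh.
  \end{equation}
  Since $\lambda$ has at least $j$ non-zero parts, we also have
  \begin{displaymath}
    \mu_1 = \lambda_1 - 1 \le i - j = p - p' \le p.
  \end{displaymath}
  Therefore $v$ does not fulfil (A). By the choice of $v$ no variable fulfils (A), so all variables fulfil (B). In particular $h \ge q$.

  If $j \ge q$, then $q \le r-1$, and \eqref{eq:step} gives $p \ge q^2 = P_r(q)$, contrary to the assumption. So $j < q$. Now \eqref{eq:step} and Lemma \ref{lem:rec} give
  \begin{displaymath}
    (j+1)p' + jq \le p < P_r(q) \le (j+1)P_r(q-j) + jq,
  \end{displaymath}
  that is, $p' < P_r(q-j)$. By \eqref{eq:loss} every $z \in V'$ fulfils $\abs{w'}_z \ge p+q-i = p' + (q-j)$. The induction hypothesis for $(w',p',q-j)$ contradicts \eqref{eq:smaller}.
\end{proof}

\begin{thm}\label{thm:sed}
  Let $F$ be an unsatisfiable quantum clause-set with $\sigma(F) = \delta(F) = k$. Then $k \ge 1$, and some variable fulfils \eqref{eq:vd}. If $F$ is classical, then some variable fulfils both \eqref{eq:vd} and \eqref{eq:ld}.
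\end{thm}
\begin{proof}
  Lemma \ref{lem:class} gives $k \ge 1$. Let $V := \var(F)$, $p := k-1$ and $q := Q_r(k)+1$, so that $p < P_r(q)$.

  Suppose that no variable fulfils \eqref{eq:vd}. Then the degree $b$ of Lemma \ref{lem:class} has $b_v \ge p+q$ for all $v$, and $H_p(F)_b \ne 0$. Take $T$ from Lemma \ref{lem:transfer}. All entries of $\deg T$ are at most $\abs{T}$. So every weight of degree $b - \deg T$ fulfils (B) for all variables, with $p-\abs{T}$ in place of $p$. This contradicts Lemma \ref{lem:vanish}.

  Now let $F$ be classical, and suppose that each variable violates \eqref{eq:vd} or \eqref{eq:ld}. For the weight $w$ of Lemma \ref{lem:class}, a violation of \eqref{eq:vd} is condition (B), and a violation of \eqref{eq:ld} is condition (A). Both conditions persist if we subtract the weight of $e_T$ from $w$ and $\abs{T}$ from $p$. So Lemmas \ref{lem:transfer} and \ref{lem:vanish} again give a contradiction.
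\end{proof}

\subsection{Proof of the general case}
\label{sec:general}

As in \cite{KZ10}, we pass to a tight set. The following lemma is the contrapositive of Corollary \ref{cor:aut}. It also proves Theorem \ref{thm:main}, since in a lean clause-set no tight set is autark.

\begin{lem}\label{lem:lift}
  Let $W$ be a tight set of the quantum clause-set $F$ which is not autark, and let $k := \sigma(F)$. Then $k \ge 1$, and some $v \in W$ fulfils \eqref{eq:vd}. If $F$ is classical, then some $v \in W$ fulfils both \eqref{eq:vd} and \eqref{eq:ld}.
\end{lem}
\begin{proof}
  There is $\chi$ such that $G := F[W;\chi]$ is unsatisfiable; for classical $F$ we take $G := F[W]$. We have $\var(G) = W$ and $\delta(G) = \delta_F(W) = k$. For $\es \ne W' \sse W$ we have $\delta_G(W') = \delta_F(W') \ge k$. Thus $\sigma(G) = \delta(G) = k$, and Theorem \ref{thm:sed} applies to $G$. Variables of $W$ have the same degrees in $G$ as in $F$, and in the classical case so have their literals.
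\end{proof}

\subsection{Counting solutions, and covering systems}
\label{sec:appl}

Theorem \ref{thm:sed} has a quantitative form, in which the deficiency may have either sign.

\begin{corol}\label{cor:count}
  Let $F$ be a quantum clause-set with $\sigma(F) = \delta(F) = k$, and let $q := \min_{v \in \var(F)}(\vdeg_F(v) - a_v) - k \ge 0$. Then
  \begin{displaymath}
    \nsat(F) \ge P_r(q) + 1 - k.
  \end{displaymath}
  If all variables are qubits, with minimum degree $d$, then $\nsat(F) \ge 2^{d-k} - d$.
\end{corol}
\begin{proof}
  Let $N := \nsat(F)$. Add $N$ clauses with variable set $\var(F)$, whose forms span a complement of $L \cap I_F$ in $L$. The new clause-set is unsatisfiable. The deficiency, all numbers $\delta_F(W)$ and all variable-degrees have increased by $N$. So Theorem \ref{thm:sed} gives $k+N \ge 1$ and $q \le Q_r(k+N)$, whence $P_r(q) < k+N$. For qubits substitute $q = d-1-k$ in $P_2(q) = 2^{q+1}-q-2$.
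\end{proof}

\noindent Remarks:
\begin{enumerate}
\item Equality holds if all domains have size $r$ and the clauses are linearly independent forms in all the variables.
\item For qubits, $\sigma(F) = \delta(F) = 1$ means by Hall's theorem that deleting any one clause leaves a perfect matching between clauses and qubits. Such an $F$ is satisfiable as soon as all degrees are at least $3$, whatever its forms are.
\item For $k \ge 1$ and generic forms there is no product solution (\cite{LLMSS10,AGR24}). All solutions provided by Corollary \ref{cor:count} are then entangled.
\end{enumerate}

A \emph{minimal covering system} is a finite family of residue classes which covers $\ZZ$, and from which no class can be omitted. If it has $m$ classes, and the least common multiple of the moduli is $\prod_p p^{\gamma_p}$, then $k := m - \sum_p \gamma_p(p-1)$ is at least $1$ by a theorem of Simpson \cite{Si85}.

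\begin{corol}\label{cor:cover}
  For a minimal covering system with $m \ge 2$ classes there is a prime $p$ with $\gamma_p \ge 1$ such that at most $k + p - 1 + \floor{\sqrt{k-1}}$ classes have a modulus divisible by $p^{\gamma_p}$.
\end{corol}
\begin{proof}
  For $1 \le i \le \gamma_p$ take the $i$-th lowest digit in base $p$ as a variable $v_{p,i}$ with $p$ values. A residue class prescribes the digits $v_{p,i}$ for which $p^i$ divides its modulus, so its complement is a clause. By the Chinese remainder theorem these clauses form a minimally unsatisfiable clause-set, of deficiency $k$. Apply Corollary \ref{cor:mu}, and note that the degree of $v_{p,\gamma_p}$ is at most that of $v_{p,i}$.
\end{proof}

The system of all classes modulo $p^2$ has $k = (p-1)^2+1$ and attains this bound.

\section{On the limits of the bound}
\label{sec:limits}

We first compare \eqref{eq:vd} with examples. Let $E_r(k)$ be the maximum of
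\begin{displaymath}
  \min_{v \in \var(F)} (\vdeg_F(v) - a_v) - k
\end{displaymath}
over the lean classical clause-sets $F$ of surplus $k$ with domains of size at most $r$. Theorem \ref{thm:main} gives $E_r(k) \le Q_r(k)$.

\begin{lem}\label{lem:sharp}
  We have $E_r(k) \ge Q_r(k) - (r-2)$ for all $k \in \NN$. If $Q_r(k) \le r-1$, or if $r-1$ divides $Q_r(k)$, then $E_r(k) = Q_r(k)$.
\end{lem}
\begin{proof}
  Let $q \le Q_r(k)$. If $q = t(r-1)$ with $t \in \NNZ$, let $V$ consist of $t+1$ variables with $r$ values. If $1 \le q < r-1$, let $V$ consist of two variables with $q+1$ values. In both cases $\delta(A(V)) = P_r(q)+1 \le k$, and $a(V) - a_v = q$ for all $v \in V$. Repeat one clause of $A(V)$ until the deficiency is $k$, and call the result $F$. All restrictions $F[W]$ are unsatisfiable, so $F$ is lean. Every clause contains every variable, so $\sigma(F) = k$ and $\vdeg_F(v) = k + a(V) = k + a_v + q$. Thus $E_r(k) \ge q$. Both assertions follow, the first by taking for $q$ the largest multiple of $r-1$ not exceeding $Q_r(k)$.
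\end{proof}

\noindent Remarks:
\begin{enumerate}
\item By Corollary \ref{cor:Qbound}, for every $k$ and all $r > \sqrt{k-1}$ we have $E_r(k) = \floor{\sqrt{k-1}}$. So for unrestricted domains the extremal problem is solved exactly.
\item For $k = P_r(q)+1$, with $q$ as in the proof, no clause is repeated and the example is minimally unsatisfiable.
\item The same examples show that Lemma \ref{lem:sharp} holds for lean quantum clause-sets. In particular $\nonmer(k)$ is the exact bound for qubits.
\end{enumerate}

Next we ask whether Corollary \ref{cor:mu} holds for quantum clause-sets. It does not, because a minimally unsatisfiable quantum clause-set need not be lean. The reason is the monogamy of entanglement. Take two new qubits $y_0, y_1$, and let $Z$ consist of the three clauses on $\set{y_0,y_1}$ with the forms
\begin{displaymath}
  x_{y_0,0}\,x_{y_1,1}, \qquad x_{y_0,1}\,x_{y_1,0}, \qquad x_{y_0,0}\,x_{y_1,0} - x_{y_0,1}\,x_{y_1,1}.
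\end{displaymath}
Up to scaling, their only solution is the Bell state $\beta$, where $\beta(x_{y_0,\ve}\,x_{y_1,\ve'})$ is $1$ for $\ve = \ve'$ and $0$ otherwise. Let $C$ be a clause not containing $y_0,y_1$, let $z \notin \var(C) \cup \set{y_0,y_1}$ be a qubit, and let $y \in \set{y_0,y_1}$. The \textbf{padding} of $C$ with $z$ and $y$ is the clause on $\var(C) \cup \set{z,y}$ with the form
\begin{displaymath}
  f_C \cdot (x_{z,0}\,x_{y,0} + x_{z,1}\,x_{y,1}).
\end{displaymath}

\begin{lem}\label{lem:pad}
  Let $F$ not contain $y_0,y_1$, and let $F^*$ arise from $F$ by padding some of its clauses and adding $Z$. Then $F^*$ is satisfiable iff $F$ is satisfiable.
\end{lem}
\begin{proof}
  The solutions of $Z$ are the states $\psi \ot \beta$, where $\psi$ is a state on the other variables. Let $y'$ be the partner of $y$. Multiplying the padded form by $x_{y',\ve}$ and applying $\beta$ gives $f_C \cdot x_{z,\ve}$. So $\psi \ot \beta$ satisfies the padding of $C$ iff $\psi$ satisfies both $f_C \cdot x_{z,0}$ and $f_C \cdot x_{z,1}$, that is, iff $\psi$ satisfies $C$.
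\end{proof}

Call a clause-set on qubits \textbf{matched} if one can choose a qubit from each clause, all of them different. Matched clause-sets are satisfiable by \cite{LLMSS10}.

\begin{lem}\label{lem:counter}
  For every $K \in \NN$ there is a minimally unsatisfiable quantum clause-set on qubits, of deficiency $1$, in which all variables have degree at least $K$.
\end{lem}
\begin{proof}
  Let $n := K^2+2K$. Start with the minimally unsatisfiable boolean clause-set consisting of $C_i := \set{\neg v_1,\dots,\neg v_{i-1}, v_i}$ for $1 \le i \le n$, and $C_{n+1} := \set{\neg v_1,\dots,\neg v_n}$. Take a new qubit $z$. None of the $K+1$ qubits $z, v_{n-K+1},\dots,v_n$ occurs in the first $n-K = K(K+1)$ clauses. Pad these clauses so that each of the $K+1$ qubits is used $K$ times, $z$ is used for $C_1$, and $y_0,y_1$ are used alternately. Then add $Z$.

  The result has $n+4$ clauses and $n+3$ variables. All degrees are at least $K$, since for $i \le n-K$ the variable $v_i$ occurs at least $K+2$ times. By Lemma \ref{lem:pad} the clause-set is unsatisfiable, and it becomes satisfiable when some $C_i$ is deleted. If a clause of $Z$ is deleted, then the rest is matched: choose $y_0,y_1$ for the other two clauses of $Z$, choose $z$ for $C_1$, and choose $v_i$ for $C_{i+1}$.
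\end{proof}

Boolean clause-sets which become matched after deleting a bounded number of clauses can be decided in polynomial time (\cite{FKS02}). The same construction shows that for quantum clauses one extra clause already gives the full difficulty of the problem. Recall that in quantum $\ell$-SAT each clause has at most $\ell$ qubits, and one is promised that the sum of the projectors onto the forbidden vectors has least eigenvalue either zero or at least inverse-polynomial. Quantum $3$-SAT is $\QMA$-hard by \cite{GN16}.

\begin{thm}\label{thm:hard}
  Quantum $5$-SAT is $\QMA$-hard for clause-sets which become matched after deleting one clause.
\end{thm}
\begin{proof}
  Take an instance $F$ of quantum $3$-SAT. After splitting each projector into orthogonal projectors of rank one, it has clauses $C_1,\dots,C_m$ with projectors $\Pi_1,\dots,\Pi_m$. Pad each $C_i$ with $y_0$ and its own new qubit $z_i$, and add $Z$. The result $F^*$ is matched after deleting one clause of $Z$, and by Lemma \ref{lem:pad} it is satisfiable iff $F$ is.

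  It remains to check the promise. Assume that $\sum_i \Pi_i$ has least eigenvalue $\gamma > 0$; note $\gamma \le m$. Let $B$ and $\Phi_i$ be the projectors onto the Bell states of $(y_0,y_1)$ and $(z_i,y_0)$, and let $J := \sum_i \Pi_i\Phi_i$. The projectors of $F^*$ sum to $(1-B) + J$. We have $0 \le J \le m$, and $B\Phi_i B = B/4$, so that $BJB \ge \gamma B/4$. Let $\varphi$ be a unit vector with $\langle \varphi, (1-B+J)\varphi \rangle = \eta$. Then $\norm{(1-B)\varphi}^2 \le \eta$, and
  \begin{displaymath}
    \tfrac{\gamma}{4}(1-\eta) \le \norm{J^{1/2}B\varphi}^2 \le \big(\norm{J^{1/2}\varphi} + \norm{J^{1/2}(1-B)\varphi}\big)^2 \le \big(\sqrt{\eta} + \sqrt{m\eta}\big)^2 \le 4m\eta.
  \end{displaymath}
  Hence $\eta \ge \gamma/(17m)$.
\end{proof}

\section{Conclusion and open problems}
\label{sec:open}

Theorem \ref{thm:main} extends the degree bound for lean clause-sets, including the bound on the literal-degrees, to all finite domains, and it extends the bound on the variable-degree to quantum clauses. The bound is exact for two values and for unrestricted domains. For every other fixed domain size $r$ it is exact for infinitely many $k$, and it is never off by more than $r-2$. The following questions are not settled here.
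\begin{enumerate}
\item Determine $E_r(k)$ for all $k$ when $r \ge 3$. The first undecided cases are $r=3$ and $k \in \set{10,11}$, where $E_3(k) \in \set{2,3}$. Any improvement of Lemma \ref{lem:vanish} carries over directly.
\item Is the maximum the same for lean classical and for lean quantum clause-sets, for all $r$ and $k$?
\item Find a combinatorial proof of Corollary \ref{cor:mu}. Our proof depends on characteristic zero through (F3).
\item Use Corollary \ref{cor:mu} to describe the minimally unsatisfiable non-boolean clause-sets of deficiency two, as proposed in \cite[Subsection 2.7.1]{Ku11}.
\item Does Theorem \ref{thm:hard} hold when all degrees are bounded? In our reduction $y_0$ occurs in every clause.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AhLi86} R.~Aharoni and N.~Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. \emph{J. Combin. Theory Ser. A} 43:196--204, 1986.

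\bibitem{AGR24} M.~Aldi, S.~Gharibian and D.~Rudolph. An unholy trinity: TFNP, polynomial systems, and the quantum satisfiability problem. arXiv:2412.19623.

\bibitem{AKS12} A.~Ambainis, J.~Kempe and O.~Sattath. A quantum Lov\'asz local lemma. \emph{J. ACM} 59(5), 2012.

\bibitem{Br11} S.~Bravyi. Efficient algorithm for a quantum analogue of 2-SAT. \emph{Contemp. Math.} 536:33--48, 2011.

\bibitem{Cox96} D.~A. Cox. Toric residues. \emph{Ark. Mat.} 34:73--96, 1996.

\bibitem{FKS02} H.~Fleischner, O.~Kullmann and S.~Szeider. Polynomial-time recognition of minimal unsatisfiable formulas with fixed clause-variable difference. \emph{Theoret. Comput. Sci.} 289:503--516, 2002.

\bibitem{GKZ94} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

\bibitem{Go19} A.~Goerdt. Matched instances of quantum satisfiability (QSat): product state solutions of restrictions. In \emph{Computer Science -- Theory and Applications (CSR 2019)}. Springer, 2019.

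\bibitem{GN16} D.~Gosset and D.~Nagaj. Quantum 3-SAT is QMA$_1$-complete. \emph{SIAM J. Comput.} 45:1080--1128, 2016.

\bibitem{Ha77} R.~Hartshorne. \emph{Algebraic Geometry}. Springer, 1977.

\bibitem{Ku00} O.~Kullmann. An application of matroid theory to the SAT problem. In \emph{15th IEEE Conference on Computational Complexity}, pages 116--124, 2000.

\bibitem{Ku11} O.~Kullmann. Constraint satisfaction problems in clausal form. arXiv:1103.3693. Published in two parts in \emph{Fund. Inform.} 109, 2011.

\bibitem{KZ10} O.~Kullmann and X.~Zhao. On variables with few occurrences in conjunctive normal forms. arXiv:1010.5756.

\bibitem{KZ14} O.~Kullmann and X.~Zhao. Bounds for variables with few occurrences in conjunctive normal forms. arXiv:1408.0629.

\bibitem{LLMSS10} C.~R. Laumann, A.~M. L\"auchli, R.~Moessner, A.~Scardicchio and S.~L. Sondhi. Product, generic, and random generic quantum satisfiability. \emph{Phys. Rev. A} 81:062345, 2010.

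\bibitem{ORS19} L.~Oeding, C.~Raicu and S.~V Sam. On the (non-)vanishing of syzygies of Segre embeddings. \emph{Algebr. Geom.} 6, 2019. arXiv:1708.03803.

\bibitem{Si85} R.~J. Simpson. Regular coverings of the integers by arithmetic progressions. \emph{Acta Arith.} 45:145--152, 1985.

\bibitem{We94} C.~A. Weibel. \emph{An Introduction to Homological Algebra}. Cambridge University Press, 1994.

\bibitem{We03} J.~Weyman. \emph{Cohomology of Vector Bundles and Syzygies}. Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
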